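# A short proof that Colmez's functor gives the supersingular representations of $\mathrm{GL}_2(\mathbf Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Berger's isomorphism $(\varprojlim_\psi \mathrm D^\sharp(\rho(r,\chi)))^*\simeq\pi(r,0,\chi)$ of representations of the Borel subgroup. One formula for the Hecke operator produces the map. The same formula and the rank–nullity theorem show that the map is bijective. The proof is uniform in $p$ and $r$ and uses no irreducibility theorem.

## 1. Introduction

Let $p$ be any prime, $k$ a finite extension of $\mathbf F_p$, and $B$ the upper triangular subgroup of $G=\mathrm{GL}_2(\mathbf Q_p)$. We prove Théorème A of [B2], whose notation is recalled in §2.

**Theorem.** *For every $r\in\{0,\dots,p-1\}$ and every smooth character $\chi:\mathbf Q_p^\times\to k^\times$, there is an isomorphism of $B$-representations*
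$$\pi(r,0,\chi)\ \simeq\ \big(\varprojlim\nolimits_\psi \mathrm D^\sharp(\rho(r,\chi))\big)^*.$$

### Previous work

Berger first proved the theorem using the $p$-adic Langlands correspondence in characteristic zero [B1, §2.2]. Colmez reproved it by constructing the inverse functor [C2].

Berger's direct proof [B2] starts from the line $kx^r\subset\mathrm{Sym}^rk^2$. It determines how the induction of this line meets the image of the Hecke operator $T$, and then checks three families of relations. It concludes from the irreducibility of both sides. For $\pi(r,0,\chi)$, this requires theorems of Breuil [Br1] and Paškūnas [P1]. The later paper [B3] treats Galois representations of every dimension at least two, and proves irreducibility by a combinatorial study of the tree.

The most economical related arguments I know use the operators $t$ and $F$ of §4.

- Emerton [E] studies supersingular representations through the coherence of $k[[t]][F]$ and Tor groups.
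- Paškūnas [P2, §4.1] starts from Breuil's computation of the pro-$p$ Iwahori invariants. He obtains relations of the shape (6) below and uses them to build injective modules as increasing unions of cyclic ones.
- Große-Klönne [GK, §6] relates modules with such relations to $(\varphi,\Gamma)$-modules.

I borrow these operators and the idea of an increasing union. The explicit $(\varphi,\Gamma)$-module, its lattice, and the use of a constant-term form come from [B2]. Everything needed about them is proved below.

### What is new

Only the proof is new. It rests on two observations.

1. **Use $y^r$ instead of $x^r$.** The vector $[1,y^r]$ generates the whole compact induction under $B$. So there is no intersection to determine, and only one relation to check.
2. **Construct the map before studying $\pi(r,0,\chi)$.** The relation shows that the relevant $k[t]$-module is an increasing union of modules with two generators. Its socle therefore has dimension at most two. The map supplies the matching lower bound, and bijectivity follows.

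Consequently, we need no prior information about $\pi(r,0,\chi)$, not even that it is nonzero. We use no irreducibility theorem, Iwahori invariants, second Serre weight, homological algebra or inverse functor. The proof of the theorem has no case distinctions. Its outside inputs are the definitions in §2, Fontaine's equivalence, and the Iwasawa decomposition. The irreducibility statements used in [B2] become a short corollary (§5).

## 2. Definitions

We follow the conventions of [B2]. Throughout,
$$s=p-1-r.$$
Let $\omega$ be the mod $p$ cyclotomic character. Class field theory sends $p$ to a geometric Frobenius, and $\omega(a)=ap^{-\mathrm{val}(a)}\bmod p$ for $a\in\mathbf Q_p^\times$.

**The representation $\pi(r,0,\chi)$.** Let $K=\mathrm{GL}_2(\mathbf Z_p)$ and let $Z$ be the centre of $G$. Let $\sigma=\mathrm{Sym}^rk^2$ be the space of homogeneous polynomials of degree $r$ in $x,y$. The group $K$ acts by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)P=P(ax+cy,bx+dy)$, and $p\in Z$ acts trivially. Since $G=BK$, the compact induction is
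$$I=k[G]\otimes_{k[KZ]}\sigma=k[B]\otimes_{k[B\cap KZ]}\sigma .$$
Write $[g,P]=g\otimes P$. The Hecke operator $T\in\mathrm{End}_G(I)$ of [BL] is given by
$$T[1,y^r]=\left[\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right),y^r\right]+\sum_{j=0}^{p-1}j^r\left[\left(\begin{smallmatrix}p&-j\\0&1\end{smallmatrix}\right),x^r\right],\tag{1}$$
where $0^0=1$; see [Br2, §2.2]. By definition, $\pi(r,0,\chi)=(I/TI)\otimes(\chi\circ\det)$.

**The representation $\rho(r,\chi)$.** Choose $\varpi\in\overline{\mathbf Q}_p$ with $\varpi^{p^2-1}=-p$. For $g$ in inertia, $\omega_2(g)$ is the residue class of $g(\varpi)/\varpi$. For $1\le h\le p$, let $\mathrm{ind}(\omega_2^h)$ be the unique two-dimensional representation of $\mathrm{Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$ with determinant $\omega^h$ and inertial characters $\omega_2^h,\omega_2^{ph}$. Then $\rho(r,\chi)=\mathrm{ind}(\omega_2^{r+1})\otimes\chi$.

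**$(\varphi,\Gamma)$-modules.** The operator $\varphi$ and the group $\Gamma=\{\gamma_c:c\in\mathbf Z_p^\times\}$ act $k$-linearly on $k((X))$ by $\varphi(X)=X^p$ and $\gamma_c(X)=(1+X)^c-1$. Fontaine's functor $\mathrm D$ is an equivalence from Galois representations to étale $(\varphi,\Gamma)$-modules [F]. Its inverse is $D\mapsto(E^{\rm sep}\otimes_ED)^{\varphi=1}$. Here $E=\mathbf F_p((X))$ is embedded in $\mathbf C_p^\flat$ by $X=(\zeta_{p^n})_n-1$, an element of valuation $p/(p-1)$.

The operator $\psi$ is defined by $\psi\big(\sum_{i=0}^{p-1}(1+X)^i\varphi(d_i)\big)=d_0$. It follows that $\psi(\alpha\varphi(d))=\psi(\alpha)d$ and $\psi(\varphi(\alpha)d)=\alpha\psi(d)$ for $\alpha\in k((X))$, and that
$$\psi(X^{pm+i})=(-1)^iX^m\qquad(m\in\mathbf Z,\ 0\le i\le p-1).\tag{2}$$
Colmez's lattice $\mathrm D^\sharp$ is the largest $k[[X]]$-lattice $L$ with $\psi(L)=L$ [C1].

**The action of $B$.** The profinite space $\varprojlim_\psi\mathrm D^\sharp(\rho(r,\chi))$ consists of the sequences $z=(z_i)_{i\ge0}$ in $\mathrm D^\sharp$ with $\psi(z_{i+1})=z_i$. The group $B$ acts as follows:

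- a scalar $a$ acts by $(\omega^r\chi^2)(a)^{-1}$;
- $\mathrm{diag}(1,p)$ acts termwise by $\psi$;
- $\mathrm{diag}(1,c)$ acts termwise by $\gamma_c^{-1}$, for $c\in\mathbf Z_p^\times$;
- $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ multiplies $z_i$ by $(1+X)^{p^ib}$ whenever $p^ib\in\mathbf Z_p$.

The star in the theorem denotes the continuous dual. It is a smooth representation, with $(g\ell)(z)=\ell(g^{-1}z)$.

**Reduction to $\chi=1$.** Twisting a Galois representation by $\chi$ multiplies $\varphi,\psi,\gamma_c$ by $\chi(p),\chi(p)^{-1},\chi(c)$ respectively, and does not change $\mathrm D^\sharp$. The map $(z_i)\mapsto(\chi(p)^iz_i)$ identifies the old limit, twisted by $(\chi\circ\det)^{-1}$, with the new limit. Thus both sides of the theorem are twisted by $\chi\circ\det$. We may therefore take $\chi=1$, and we put
$$\pi=I/TI,\qquad D=\mathrm D(\rho(r,1)),\qquad \Omega=\big(\varprojlim\nolimits_\psi D^\sharp\big)^*.$$

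## 3. The lattice

**Lemma 1.** *The module $D$ has a basis $e,f$ such that*
$$f=X^r\varphi(e),\qquad e=-X^s\varphi(f),$$
*and $\gamma e\in(1+Xk[[X]])e$, $\gamma f\in\omega(\gamma)^r(1+Xk[[X]])f$ for all $\gamma\in\Gamma$.*

*Proof.* Put $h=r+1$ and $c_\gamma=(\omega(\gamma)X/\gamma(X))^{h/(p+1)}\in1+X\mathbf F_p[[X]]$. On $Ee_0\oplus Ee_1$, set
$$\varphi e_0=e_1,\qquad\varphi e_1=-X^{-h(p-1)}e_0,\qquad\gamma e_0=c_\gamma e_0,\qquad\gamma e_1=c_\gamma^pe_1.$$
This is an étale $(\varphi,\Gamma)$-module, because $c_\gamma$ is a cocycle and $c_\gamma^{p^2-1}=(X/\gamma(X))^{h(p-1)}$. Let $V$ be its Galois representation. The vector $X^he_0\wedge e_1$ is fixed by $\varphi$, and $\Gamma$ acts on it by $\omega^h$. Hence $\det V=\omega^h$.

Solving $\varphi=1$ gives
$$V=\{ae_0+a^pe_1:\ a^{p^2}=-X^{h(p-1)}a\}.$$
The solutions $a$ form an $\mathbf F_{p^2}$-line, on which $g$ acts by $a\mapsto c_g\,g(a)$. A nonzero solution has valuation $ph/(p^2-1)$. Its image under the multiplicative, Galois-equivariant map $\mathbf C_p^\flat\to\mathbf C_p$ is therefore $\varpi^{ph}$ times a unit.

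For $g$ in inertia, it follows that $c_g\,g(a)/a\in\mathbf F_{p^2}^\times$ has residue class $\omega_2(g)^{ph}$, and so equals $\omega_2(g)^{ph}$. The inertial characters of $V$ are thus $\omega_2^{ph}$ and its conjugate $\omega_2^h$. Hence $k\otimes V=\rho(r,1)$. Take $e=e_0$ and $f=X^re_1$. ∎

Lemma 1 gives, for $\alpha,\beta\in k((X))$,
$$\psi(\alpha e+\beta f)=\psi(X^r\beta)\,e-\psi(X^s\alpha)\,f.\tag{3}$$

**Lemma 2.** *The lattice $D^\sharp$ equals $L=k[[X]]e\oplus k[[X]]f$.*

*Proof.* By (2), $\psi(X^ik[[X]])=k[[X]]$ for $0\le i\le p-1$. So $\psi(L)=L$ by (3). Applying (3) twice gives
$$\psi^2(\alpha e+\beta f)=-\psi^2(X^{pr+s}\alpha)\,e-\psi^2(X^{ps+r}\beta)\,f.$$
Both exponents are positive, and $\psi$ preserves $X^{-m}k[[X]]$ for $m\ge0$. Hence $\psi^2(X^{-m-1}L)\subset X^{-m}L$ for $m\geq 0$. Any lattice $L'$ lies in some $X^{-m}L$. If $\psi(L')=L'$, then $L'=\psi^{2m}(L')\subset L$. ∎

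## 4. Proof of the theorem

In the group algebra $k[B]$, put
$$u=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad t=u-1,\qquad F=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad\text{so that}\quad Ft=t^pF.$$
Let $U=\left(\begin{smallmatrix}1&\mathbf Z_p\\0&1\end{smallmatrix}\right)$ and let $H$ be the group of diagonal matrices in $KZ$. Then $B\cap KZ=UH$. Let $\eta$ be the character $\mathrm{diag}(a,d)\mapsto\omega(d)^r$ of $H$.

The operator $t$ is locally nilpotent on smooth representations of $U$, since $t^{p^n}=u^{p^n}-1$. As $u$ topologically generates $U$, their $k[t]$-submodules are $U$-stable, and $k[t]$-linear maps between them are $U$-equivariant. We write $A[t]$ for the kernel of $t$ on a module $A$.

### Step 1. Two linear forms

The projections $z\mapsto z_n$ map $\varprojlim_\psi L$ onto $L$. Using $z\mapsto z_0$, regard $M=L^*$ as a subspace of $\Omega$. For $\ell\in M$ and $\mathrm{diag}(a,d)\in H$, the definition of the action gives
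$$t\ell=\ell\circ X,\qquad F\ell=\ell\circ\psi,\qquad\mathrm{diag}(a,d)\,\ell=\omega(a)^r\,\ell\circ\gamma_{d/a}.\tag{4}$$
Also $(F^{-n}\ell)(z)=\ell(z_n)$. Every continuous form factors through some $z_n$, so
$$\Omega=\bigcup_{n\ge0}F^{-n}M.\tag{5}$$

The space $M[t]=(L/XL)^*$ has the basis $\theta,\theta'$ defined by
$$\theta(\alpha e+\beta f)=\alpha(0),\qquad\theta'(\alpha e+\beta f)=\beta(0).$$
By Lemma 1 and (4), $H$ acts on $\theta'$ by $\eta$. Moreover,
$$t^sF\theta=\theta',\qquad t^rF\theta'=-\theta.\tag{6}$$
Indeed, by (3) and (4), the left sides send $\alpha e+\beta f$ to $\psi(X^{p-1}\beta)(0)$ and $-\psi(X^{p-1}\alpha)(0)$. By (2), these values are $\beta(0)$ and $-\alpha(0)$.

### Step 2. One relation

On $\sigma$, the operator $t$ is the finite difference $P\mapsto P(x,y-x)-P(x,y)$. Thus $t^ry^r=(-1)^rr!\,x^r\ne0$ and $t^{r+1}y^r=0$. Since $\dim\sigma=r+1$, we get
$$\sigma=k[t]\,y^r\simeq k[t]/(t^{r+1}).$$
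In particular, $w=[1,y^r]$ generates $I$ under $B$, and $Tw$ generates $TI$ under $B$. The group $H$ acts on $w$ by $\eta$.

Apply $\big((1+t)\frac{d}{dt}\big)^r$ to the polynomial identity $\sum_{j=0}^{p-1}(1+t)^j=t^{p-1}$. The lowest term on the right becomes $(p-1)\cdots(p-r)\,t^s$, so
$$\sum_{j=0}^{p-1}j^ru^j=(-1)^rr!\;Q(t)\,t^s\qquad\text{with } Q\in k[t],\ Q(0)=1.$$
Since $\left(\begin{smallmatrix}p&-j\\0&1\end{smallmatrix}\right)=u^jF$ and $(-1)^rr!\,[1,x^r]=t^rw$, formula (1) reads
$$\boxed{\,Tw=F^{-1}w+Q(t)\,t^sF\,t^rw.\,}\tag{7}$$

### Step 3. The map

By (6), $t^{r+1}F\theta'=-t\theta=0$. So $y^r\mapsto F\theta'$ defines a $k[t]$-linear, hence $U$-equivariant, map $\sigma\to\Omega$. This map is also $H$-equivariant: $H$ normalises $U$, the vector $y^r$ generates $\sigma$ under $U$, and $H$ acts by $\eta$ on both $y^r$ and $F\theta'$.

It therefore extends to a $B$-map $I\to\Omega$ with $w\mapsto F\theta'$. By (6) and (7),
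$$Tw\longmapsto\theta'+Q(t)\,t^sF(-\theta)=\theta'-Q(t)\theta'=0.$$
We obtain a $B$-map $\Phi:\pi\to\Omega$.

### Step 4. Bijectivity on a submodule

Let $v\in\pi$ be the class of $F^{-1}w$, so that $\Phi(v)=\theta'$. Put
$$N=\sum_{n\ge0}k[t]F^nv.$$
By (4), $\Phi(N)\subset M$. We show that $\Phi:N\to M$ is bijective.

Relation (7) says that $v=-Q(t)\,t^{s+pr}F^2v$. Since $s+pr>0$, applying $F^n$ gives
$$F^nv\in t\,k[t]\,F^{n+2}v\qquad(n\ge0).$$
Hence $tN=N$, and $N$ is the increasing union of the finite-dimensional modules
$$N_n=k[t]F^nv+k[t]F^{n+1}v.$$
By rank–nullity, $\dim N_n[t]=\dim N_n/tN_n\le2$. Therefore $\dim N[t]\le2$.

The vectors $v$ and $t^rFv$ lie in $N[t]$, because $tF^{-1}w=F^{-1}t^pw=0$ and $t^{r+1}w=0$. Their images $\theta'$ and $-\theta$ form a basis of $M[t]$. Thus
$$\Phi:N[t]\longrightarrow M[t]\quad\text{is bijective.}$$

A nonzero submodule of $N$ meets $N[t]$ nontrivially, so $\Phi$ is injective on $N$.

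For surjectivity, let $m\in M$ satisfy $t^jm=0$, and argue by induction on $j$, the case $j=0$ being trivial. By induction, $tm\in\Phi(N)=\Phi(tN)$. Write $tm=t\Phi(\xi)$ with $\xi\in N$. Then $m-\Phi(\xi)\in M[t]\subset\Phi(N)$, so $m\in\Phi(N)$.

### Step 5. Inverting $F$

The image of $\Phi$ is $B$-stable and contains $M$. By (5), $\Phi$ is surjective.

Write $b\in B$ as $\nu F^i\delta$, with $\nu$ unipotent, $i\in\mathbf Z$ and $\delta\in H$. For all large $n$, we have $F^n\nu F^{-n}\in U$ and $n+i\ge0$. Then
$$F^nbv=\eta(\delta)\,(F^n\nu F^{-n})\,F^{n+i}v\in N.$$
The vectors $bv$ span $\pi$, so every $\xi\in\pi$ satisfies $F^n\xi\in N$ for large $n$. If $\Phi(\xi)=0$, then $F^n\xi=0$ by Step 4, and so $\xi=0$. Thus $\Phi$ is an isomorphism. ∎

## 5. Irreducibility as a consequence

**Corollary** ([Br1], [B1], [P1]). *The representation $\pi(r,0,\chi)$ is irreducible under $B$, and hence under $G$.*

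*Proof.* By the theorem, it suffices to treat $\Omega$. Let $\Omega'$ be a nonzero $B$-stable subspace. By (5), $\Omega'\cap M\neq0$, so $\Omega'$ contains a nonzero vector of $M[t]=k\theta\oplus k\theta'$.

If $0<r<p-1$, then $H$ acts on $\theta$ and $\theta'$ by distinct characters. If $r\in\{0,p-1\}$, then by (6) the operator $t^{p-1}F$ sends one of $\theta,\theta'$ to plus or minus the other, and kills that other vector. In either case $\Omega'$ contains $\theta$ or $\theta'$. By (6), it contains $\theta'=\Phi(v)$, which generates $\Omega$. ∎
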